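# Momentum Makes SGD Polynomially Faster under Shuffling

Claude

*Autonomous unpublished manuscript*

## Abstract

SGD with momentum (SGDM) is usually run over shuffled data, yet its best known rate on smooth nonconvex problems is that of plain SGD. We prove a polynomial separation between the two methods. To reach gradient norm $\varepsilon$, unmodified SGDM with constant parameters needs $O(\varepsilon^{-8/3})$ epochs under random reshuffling and $O(\varepsilon^{-5/2})$ epochs under any cyclic order. SGD needs $\Omega(\varepsilon^{-3})$ epochs for every sample order and every sequence of stepsizes in $[0,2/L]$, even if both are chosen with full knowledge of the objective. For a $\mu$-strongly convex sum of $n$ terms with condition number $\kappa$, Multistage SGDM has error $O(\kappa\sigma^2/(\mu nK^3))$ after $K$ epochs, up to a transient of $\tilde O(\sqrt\kappa+\kappa/n)$ epochs. SGD has error $\Omega(\kappa\sigma^2/(\mu nK^2))$ for large $K$. Lower bounds for SGDM show that no constant tuning improves our two nonconvex rates or the $K^{-3}$ rate.

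## 1 Introduction

Consider the empirical risk minimization problem
$$\min_{x\in\mathbb R^d} f(x):=\frac1n\sum_{i=1}^n f_i(x),\tag{1}$$
where $f_i$ is the loss on one sample or minibatch. SGDM, the stochastic form of Polyak's heavy-ball method [14], starts from $x_1$ and $m_0=0$ and iterates
$$m_k=\beta m_{k-1}+(1-\beta)\nabla f_{i_k}(x_k),\qquad x_{k+1}=x_k-\alpha m_k.\tag{2}$$
The case $\beta=0$ is SGD.

Liu, Gao and Yin [10] proved that SGDM is as fast as SGD on smooth nonconvex and strongly convex objectives. They asked whether it can be shown to be faster, at least on special objectives such as quadratics. In their model of independent samples with bounded variance, there is little room for a general answer. The nonconvex complexity $O(\varepsilon^{-4})$ of SGD [5] is optimal among all algorithms [1]. Constant momentum also fails to accelerate some least squares problems [9], and general strongly convex problems without noise [6].

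Implementations, however, rarely sample independently. They work in *epochs* of $n$ steps that use each index once. The order is either a fresh uniform permutation in each epoch (*random reshuffling*, RR) or one arbitrary permutation used throughout (*cyclic order*). For SGD, this improves the nonconvex complexity to $O(\varepsilon^{-3})$ [12]. Equivalently, the squared gradient norm after $K$ epochs is $O(K^{-2/3})$. The analyses of shuffling with momentum by Tran et al. [20] and by Qiu, Ma and Milzarek [15] give the same exponent.

The closest work is that of Shaw and Whalley [19], who treat strongly convex objectives. They show that the heavy-ball method under RR has mean-square bias of order three in the time step, compared with order two for SGD. With a symmetrized order, they obtain order four. This leaves the nonconvex problem open. Moreover, the standard lower bounds for shuffled SGD [2, 16, 17] assume a constant stepsize, so they do not rule out that a better schedule could replace momentum.

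### 1.1 Our contributions

We answer the question of [10] affirmatively for shuffled data, on the whole class of smooth finite sums with bounded variance. Table 1 lists the rates.

1. **Faster nonconvex rates.** SGDM achieves $K^{-3/4}$ under RR and $K^{-4/5}$ under any cyclic order (Theorem 1). We assume neither bounded gradients nor Lipschitz Hessians.
2. **SGD cannot match them.** Our lower bounds hold along every SGD trajectory with stepsizes below a stated cap, whatever the order, schedule or averaging (Theorems 4 and 5). To our knowledge, Theorems 1 and 4 give the first polynomial separation between SGDM and SGD on smooth nonconvex finite sums.
3. **Sharp strongly convex rates.** The multistage rule of [10] attains $\kappa\sigma^2/(\mu nK^3)$ under RR with no logarithmic factor (Theorem 3). The exponent three is that of [19]. We match it with a lower bound for constant parameters in all of $n$, $\kappa$ and $K$.
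4. **Optimal tuning.** Both nonconvex rates are the best possible for SGDM with constant parameters (Theorem 6).

| Method | Nonconvex: squared gradient norm | Strongly convex: objective gap |
|---|---|---|
| SGD, RR [2, 12] | $O\big((L\Delta/K)^{2/3}(\sigma^2/n)^{1/3}\big)$ | $\tilde O\big(\kappa\sigma^2/(\mu nK^2)\big)$ |
| SGDM, RR [15, 19] | $O(K^{-2/3})$ | bias of order three |
| SGD, any order and schedule (*) | $\Omega\big((L\Delta/K)^{2/3}(\sigma^2/n)^{1/3}\big)$ | $\Omega\big(\kappa\sigma^2/(\mu nK^2)\big)$ |
| SGDM, RR (*) | $\Theta\big((L\Delta/K)^{3/4}(\sigma^2/n)^{1/4}\big)$ | $\tilde\Theta\big(\kappa\sigma^2/(\mu nK^3)\big)$ |
| Multistage SGDM, RR (*) | – | $O\big(\kappa\sigma^2/(\mu nK^3)\big)$ |
| SGDM, cyclic (*) | $\Theta\big((L\Delta/K)^{4/5}\sigma^{2/5}\big)$ | $\tilde O\big(\kappa^2\sigma^2/(\mu K^4)\big)$ |

*Table 1: Leading terms for large $K$. Results of this paper are marked (\*). The upper bound of [2] assumes convex components and uniformly bounded gradient errors.*

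### 1.2 Other related work

Momentum applied once per epoch improves the convex rate of shuffling [21], and randomized parameters speed up the full-gradient heavy-ball method on convex problems [7]. Carefully chosen permutations can improve the dependence of SGD on $n$ [11]. Our lower bounds show that this gain disappears in dimension $n+1$. Drori and Shamir [3] prove lower bounds for SGD with independent noise.

Full-gradient and variance-reduced methods depend on $\varepsilon$ more favorably than any method in Table 1. Our subject is the effect of momentum in (2) at a given batch size.

## 2 Notation and Preliminaries

We write $f^*=\inf f$ and
$$e_i=\nabla f_i-\nabla f,\qquad V(x)=\frac1n\sum_{i=1}^n\|e_i(x)\|^2.$$
A run has $K$ epochs and $T=nK$ steps, with $n\ge2$. The iterates of an epoch include both of its endpoints. In the nonconvex case we measure
$$\mathcal G=\frac1{T+1}\sum_{k=1}^{T+1}\mathbb E\|\nabla f(x_k)\|^2.$$
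If $f$ is $\mu$-strongly convex, then $x^*$ is its minimizer and $\kappa=L/\mu$.

The letters $c$ and $C$ denote positive absolute constants that may change from line to line. In a hypothesis, $c$ is sufficiently small and $C$ is sufficiently large.

**Assumption 1.**
1. **Smoothness:** each $\nabla f_i$ is $L$-Lipschitz.
2. **Initial gap:** $f(x_1)-f^*\le\Delta$.
3. **Bounded variance:** $V(x)\le\sigma^2$ for all $x$.

No upper bound requires the components $f_i$ to be convex. The proofs are in the appendix.

## 3 Key Ingredients of Convergence Theory

In this section and in Propositions 1 and 2, we take $L=1$. This loses nothing, because replacing $(f_i,\alpha)$ by $(f_i/L,L\alpha)$ leaves the iterates unchanged.

### 3.1 A key observation on momentum and shuffling

For $\beta\in(0,1)$, set
$$\gamma=\sqrt{\frac{1-\beta}{\alpha\beta}},\qquad \theta=\gamma\alpha,\qquad h=n\theta,\qquad p_k=m_k/\gamma.$$
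Then $\beta=1/(1+\gamma\theta)$, and (2) becomes
$$p_k=\beta\big(p_{k-1}+\theta\nabla f_{i_k}(x_k)\big),\qquad x_{k+1}=x_k-\theta p_k.$$
Thus $\gamma$ is a friction coefficient, $\theta$ is a time step, and $h$ is the duration of an epoch. The state is $X_k=(x_{k+1},p_k)$. A full-gradient step is the map
$$\Phi(x,p)=(x-\theta p^+,\,p^+),\qquad p^+=\beta\big(p+\theta\nabla f(x)\big).$$

**Lemma 1.** For any vectors $N_k$, let $Y_k=X_k-(0,N_k)$ and $r_k=\theta e_{i_k}(x_k)-(N_k-N_{k-1})$. Then
$$Y_k=\Phi(Y_{k-1})-\beta\theta\,(N_k,\gamma N_k)+\beta\,(-\theta r_k,r_k).$$

We will take $N_k$ to be the accumulated gradient error, so that $r_k$ is zero or small. The lemma then expresses the following fact.

> *SGD stores the accumulated error in the iterate, where it corrupts later gradients. SGDM stores it in the momentum buffer, where most of it cancels by the end of the epoch.*

Under RR, the accumulated error has size $h\sigma/\sqrt n$, but it displaces the SGDM iterate by only $h^2\sigma/\sqrt n$.

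### 3.2 Two Lyapunov functions

We treat two cases together. Each has a Lyapunov function $W(x,p)$, a dissipation $S(x,p)^2$ and an error $\operatorname{err}(x)\le S(x,p)^2$.

**Case (N).** For nonconvex $f$, take $\gamma=1$, $\operatorname{err}(x)=\|\nabla f(x)\|^2$, and
$$W=f(x-p)+f(x)-2f^*+\tfrac12\|p\|^2,\qquad S^2=\|\nabla f(x)\|^2+\|p\|^2.$$

**Case (S).** For $\mu$-strongly convex $f$, take $\gamma=\sqrt\mu\le1$, $\operatorname{err}(x)=f(x)-f^*$, and
$$W=S^2=2\big(f(x)-f^*\big)+\tfrac12\|p\|^2+\tfrac12\|p-\gamma(x-x^*)\|^2.$$

Both functions combine the mechanical energy with the auxiliary point $x-p/\gamma$ of [4, 10]; see also [22]. We use only the following properties.

**Lemma 2.** In both cases, $\nabla W$ and $S$ are $C$-Lipschitz, and
$$\|\nabla W\|+\|\nabla f(x)\|+\|p\|\le CS.$$
If $\theta\le c\gamma$, then $W(\Phi(X))\le W(X)-\frac14\gamma\theta S(X)^2$.

## 4 Convergence of SGDM

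We first bound the change of $W$ over one epoch. The epoch starts from an arbitrary state $X_0=(x_1,p_0)$.

**Proposition 1.** In case (N) or (S), let $h\le c$ and $\theta\le c\gamma$. For a uniformly random permutation,
$$\mathbb E\,W(X_n)\le W(X_0)-\frac{\gamma h}{16}S(X_0)^2+\frac{Ch^4V(x_1)}n.$$
Every iterate of the epoch satisfies $\mathbb E\operatorname{err}(x_k)\le C\big(S(X_0)^2+h^4V(x_1)/n\big)$.

Proposition 1 allows $h\gg\gamma$. This is what produces $\sqrt\kappa$ in Theorem 3.

Under a cyclic order $\pi$, the error is periodic. We remove it with a corrector, as in the classical method of averaging [18]. Define
$$a_k(x)=\theta\sum_{j\le k}e_{\pi_j}(x)-\frac\theta n\sum_{l=1}^n\sum_{j\le l}e_{\pi_j}(x),\qquad Z(x,p)=\big(x,\,p-a_0(x)\big).$$

**Proposition 2.** In case (N) or (S), let $h\le c\gamma$ and $s=S(Z(X_0))$. For every permutation $\pi$,
$$W(Z(X_n))\le W(Z(X_0))-\frac{\gamma h}{16}s^2+\frac{Ch^5\sigma^2}\gamma.$$
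Every iterate of the epoch satisfies $\operatorname{err}(x_k)\le C(s^2+h^4\sigma^2)$.

We now return to general $L$. Summing over epochs gives the nonconvex rates.

**Theorem 1.** Let Assumption 1 hold. In (2), let $\alpha\le c/(nL)$ and $\beta=1/(1+L\alpha)$.

(a) Under RR,
$$\mathcal G\le C\Big(\frac\Delta{\alpha T}+n^2(L\alpha)^3\sigma^2\Big).$$
In particular, $nL\alpha=c\min\{1,(nL\Delta/(K\sigma^2))^{1/4}\}$ gives
$$\mathcal G\le C\Big(\frac{L\Delta}K+\Big(\frac{L\Delta}K\Big)^{3/4}\Big(\frac{\sigma^2}n\Big)^{1/4}\Big).$$

(b) Under any cyclic order,
$$\mathcal G\le C\Big(\frac\Delta{\alpha T}+(nL\alpha)^4\sigma^2+\frac{\sigma^2}{K^{4/3}}\Big).$$
In particular, $nL\alpha=c\min\{1,(L\Delta/(K\sigma^2))^{1/5}\}$ gives
$$\mathcal G\le C\Big(\frac{L\Delta}K+\Big(\frac{L\Delta}K\Big)^{4/5}\sigma^{2/5}+\frac{\sigma^2}{K^{4/3}}\Big).$$

Under strong convexity, the same propositions give contractions.

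**Theorem 2.** Let Assumption 1 hold, let $f$ be $\mu$-strongly convex, and let $\beta=1/(1+\mu\alpha)$.

(a) Under RR with $\alpha\le c\min\{1/L,\,1/(n\sqrt{\mu L})\}$, for all $k$,
$$\mathbb E f(x_k)-f^*\le C\Big(e^{-\mu\alpha k/16}\Delta+\frac{\kappa n^2(\mu\alpha)^3\sigma^2}\mu\Big).$$

(b) Under any cyclic order with $\alpha\le c/(nL)$, for all $k$,
$$f(x_k)-f^*\le C\Big(e^{-\mu\alpha k/16}\Big(\Delta+\frac{\sigma^2}L\Big)+\frac{\kappa^2(n\mu\alpha)^4\sigma^2}\mu\Big).$$

For large $K$, the choice $\alpha=C\log K/(\mu T)$ gives the entries of Table 1.

**Remark 1.**
1. The RR results cover the usual data loader, which shuffles $nb$ smooth sample losses and cuts them into $n$ new batches in each epoch. Apply Proposition 1 conditionally on the partition, and then average over partitions. The per-sample variance $\sigma^2$ is replaced by $\sigma^2/b$.
2. Theorem 2(a) and Theorem 3 below need only $V(x)\le\sigma^2+4L(f(x)-f^*)$. The last step in the proof of Proposition 1 absorbs the extra term. This condition holds for all smooth convex components, with $\sigma^2=2V(x^*)$.

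## 5 Convergence of Multistage SGDM

Multistage SGDM runs (2) with parameters $(\alpha_l,\beta_l)$ for $K_l$ epochs in stage $l$, and keeps the buffer between stages. The rule of [10] holds $\alpha_l\beta_l/(1-\beta_l)$ and $\alpha_lK_l$ constant. We use the following instance of that rule:
$$K_1=\big\lceil C(\sqrt\kappa+\kappa/n)\big\rceil,\qquad K_l=2^{l-1}K_1,\qquad \alpha_l=\frac{64}{\mu nK_l},\qquad\beta_l=\frac1{1+\mu\alpha_l}.\tag{3}$$

**Theorem 3.** Let Assumption 1 hold and let $f$ be $\mu$-strongly convex. Under RR, run $B\ge0$ burn-in epochs with $(\alpha_1,\beta_1)$, followed by the stages (3). For every $K\ge\max\{2B,K_1\}$, each iterate of epoch $K$ satisfies
$$\mathbb E f(x_k)-f^*\le C\Big(\Delta\,e^{-4B/K_1}\Big(\frac{K_1}K\Big)^4+\frac{\kappa\sigma^2}{\mu nK^3}\Big).$$

Hence the number of epochs needed for an objective gap $\varepsilon\le\Delta/2$ is
$$O\Big(\Big(\sqrt\kappa+\frac\kappa n\Big)\log\frac\Delta\varepsilon+\Big(\frac{\kappa\sigma^2}{\mu n\varepsilon}\Big)^{1/3}\Big).$$

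## 6 Lower Bounds

### 6.1 SGD with any order and any schedule

An *SGD trajectory* is any sequence $x_{k+1}=x_k-\alpha_k\nabla f_{i_k}(x_k)$. We place no restriction on how $i_k$ and $\alpha_k$ are selected, and indices may repeat.

Our instances use the vertices of a regular simplex as gradient errors. These are unit vectors $\xi_1,\dots,\xi_n\in\mathbb R^n$ with $\langle\xi_i,\xi_j\rangle=-1/(n-1)$ for $i\ne j$. They sum to zero, but no short run of them can cancel. As a result, SGD cannot stay near a point while using up much stepsize.

**Lemma 3.** Let $1\le\ell\le n/2$ be an integer, $G=\sigma/\sqrt{8\ell}$ and $r>0$. Consider $N$ consecutive steps
$$w_{k+1}=w_k-\alpha_k(\sigma\xi_{i_k}+y_k),\qquad0\le\alpha_k\le\bar\alpha.$$
Call step $k$ *quiet* if $\|w_k\|\le r$, and *loud* otherwise. If $\|y_k\|\le G$ at every quiet step, then
$$\sum_{\text{quiet}}\alpha_k\le\bar\alpha+3\sum_{\text{loud}}\alpha_k\Big(1+\frac{\|y_k\|}G\Big)+\frac{4r}G\Big\lceil\frac N\ell\Big\rceil.$$

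We couple $w$ to one further coordinate, which loud steps push in the wrong direction. The idea of turning fluctuations into bias through a nonquadratic objective goes back to Rajput et al. [16].

**Theorem 4.** Let $\varepsilon^2\le c\min\{L\Delta,\sigma^2\}$. There is an instance on $\mathbb R^{n+1}$ satisfying Assumption 1 with the following property. For every SGD trajectory with $\alpha_k\in[0,2/L]$, we have $\|\nabla f\|\ge\varepsilon$ on the convex hull of $x_1,\dots,x_{T+1}$, unless
$$T\ge c\,\frac{L\Delta}{\varepsilon^2}\min\Big\{\frac{\sigma^2}{\varepsilon^2},\frac{\sqrt n\,\sigma}\varepsilon\Big\}.$$

This bound is tight. It is attained by the better of independent sampling [5] and RR [12].

**Theorem 5.** Let $\kappa\ge4$. There is an instance on $\mathbb R^{n+1}$ satisfying Assumption 1, with $\mu$-strongly convex components, that has the following property. For every SGD trajectory with $\alpha_k\in[0,1/(4\mu)]$, every $T=nK\ge\kappa$, and every $x$ in the convex hull of $x_1,\dots,x_{T+1}$,
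$$f(x)-f^*\ge c\min\Big\{\Delta,\ \frac{\sigma^2}{\mu nK},\ \frac{\kappa\sigma^2}{\mu nK^2}\Big\}.$$

Theorem 1(a) with $nL\alpha=c\rho^{-2/3}$, together with Theorem 4 at accuracy $2\varepsilon$, gives the separation.

**Corollary 1.** Let $\varepsilon^2\le c\min\{L\Delta,\sigma^2/n\}$ and $\rho=\sigma/(\sqrt n\,\varepsilon)$. On every instance satisfying Assumption 1, SGDM under RR reaches $\mathcal G\le\varepsilon^2$ within $CL\Delta\varepsilon^{-2}\rho^{2/3}$ epochs. On some such instance, every SGD trajectory with stepsizes in $[0,2/L]$ needs $cL\Delta\varepsilon^{-2}\rho$ epochs to produce even one point with $\|\nabla f\|\le\varepsilon$.

Theorems 3 and 5 give a second comparison. To improve on the independent-sampling error $\sigma^2/(\mu nK)$, SGD needs $\Omega(\kappa)$ epochs. When $n\ge\sqrt\kappa$, SGDM needs only $\tilde O(\sqrt\kappa)$.

### 6.2 SGDM with any constant parameters

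**Theorem 6.** Let $K\ge4$, $\alpha>0$ and $\beta\in[0,1)$. Each of the following bounds holds for (2) on some convex quadratic instance satisfying Assumption 1.

(a) Under RR, $\ \mathcal G\ge c\min\{L\Delta,\ \sigma^2/n,\ (L\Delta/K)^{3/4}(\sigma^2/n)^{1/4}\}$.

(b) Under a cyclic order, $\ \mathcal G\ge c\min\{L\Delta,\ \sigma^2,\ (L\Delta/K)^{4/5}\sigma^{2/5}\}$.

(c) Under RR, with a $\mu$-strongly convex instance, some iterate of epoch $K$ satisfies
$$\mathbb Ef(x_k)-f^*\ge c\min\Big\{\Delta,\ \frac{\sigma^2}{\mu nK},\ \frac{\kappa\sigma^2}{\mu nK^3}\Big\}.$$

**Remark 2.** The gain requires the memory $1/(1-\beta)$ to exceed one epoch. If $n(1-\beta)\ge1$, the last term in (a) can be replaced by the SGD rate $(L\Delta/K)^{2/3}(\sigma^2/n)^{1/3}$; see Appendix E.2. Our results therefore do not explain a benefit of $\beta=0.9$ when epochs are long.

## 7 Summary and Future Directions

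On shuffled data, momentum improves the convergence exponent of SGD for both nonconvex and strongly convex objectives. No choice of sample order, averaging or stepsizes in the stated ranges reproduces this gain.

Three questions remain. (a) What is the sharp dependence on $\kappa$ under a cyclic order? (b) Does Theorem 4 extend to unbounded stepsizes that are fixed in advance? (c) Does the gain persist under adaptive preconditioning, as in Adam?

## A Proof of Preliminary Lemmas

### A.1 Proof of Lemma 1

Write $\Phi(Y_{k-1})=(x_k-\theta P,P)$, where $P=\beta\big(p_{k-1}-N_{k-1}+\theta\nabla f(x_k)\big)$. Then
$$p_k=P+\beta\big(N_{k-1}+\theta e_{i_k}(x_k)\big)=P+\beta(N_k+r_k).$$
Substitute this into $Y_k=(x_k-\theta p_k,\ p_k-N_k)$ and use $1-\beta=\beta\gamma\theta$. ∎

### A.2 Proof of Lemma 2

Since $\gamma\le1$ and $\nabla f$ is $1$-Lipschitz, $\nabla W$ is $C$-Lipschitz. Because $W\ge0$, it follows that $\|\nabla W\|^2\le CW$ and that $\sqrt W$ is $C$-Lipschitz. In case (S), the stated bounds now follow from $\|\nabla f(x)\|^2\le2(f(x)-f^*)$. In case (N), they follow from $\|\nabla f(x-p)\|\le\|\nabla f(x)\|+\|p\|$.

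For the descent inequality, let $g=\nabla f(x)$ and $(x^+,p^+)=\Phi(x,p)$. We have $p^+-p=\theta(g-\gamma p^+)$, which has norm at most $C\theta S$. Hence
$$f(x^+)-f(x)\le-\theta\langle g,p\rangle+C\theta^2S^2,$$
$$\tfrac12\|p^+\|^2-\tfrac12\|p\|^2\le\theta\langle g,p\rangle-\gamma\theta\|p\|^2+C\theta^2S^2.$$

In case (N), $x^+-p^+=x-p-\theta g$. Also,
$$\langle\nabla f(x-p),g\rangle\ge\|g\|^2-\|p\|\|g\|\ge\tfrac12\|g\|^2-\tfrac12\|p\|^2.$$
So $f(x-p)$ changes by at most $-\frac\theta2\|g\|^2+\frac\theta2\|p\|^2+C\theta^2S^2$.

In case (S), the vector $q=p-\gamma(x-x^*)$ changes by exactly $\theta g$. By strong convexity, $\frac12\|q\|^2$ changes by at most
$$\theta\langle g,p\rangle-\gamma\theta\Big(f(x)-f^*+\frac{\gamma^2}2\|x-x^*\|^2\Big)+C\theta^2S^2.$$
Moreover, $W\le2\big(f(x)-f^*+\|p\|^2+\frac{\gamma^2}2\|x-x^*\|^2\big)$.

Adding the contributions gives $W(\Phi(X))-W(X)\le-\frac12\gamma\theta S^2+C\theta^2S^2$ in both cases. Now use $\theta\le c\gamma$. ∎

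## B Main Theory for SGDM

The map $\Phi-I$ is $C\theta$-Lipschitz, and $\|\Phi(X)-X\|\le C\theta S(X)$. The Lipschitz bound also holds with any $f_i$ in place of $f$. Since $h\le c$, a composition of at most $n$ steps is $2$-Lipschitz, and
$$\|\Phi^k(X)-X\|\le ChS(X)\qquad(0\le k\le n).\tag{4}$$

### B.1 Proof of Proposition 1

Let $\pi$ be the permutation, and write $|U|_2=(\mathbb E\|U\|^2)^{1/2}$. Set
$$s=S(X_0),\qquad v=V(x_1)^{1/2}+s,\qquad\nu=hv/\sqrt n.$$
Let $\bar X_k=\Phi^k(X_0)=(\bar x_{k+1},\bar p_k)$ be the full-gradient trajectory, which is deterministic. Apply Lemma 1 with $N_k=\theta\sum_{j\le k}e_{\pi_j}(x_j)$. Then $r_k=0$, so
$$Y_0=X_0,\qquad Y_k=\Phi(Y_{k-1})+R_k,\qquad R_k=-\beta\theta(N_k,\gamma N_k).\tag{5}$$

**Step 1: size of the fluctuations.** We show that
$$\max_k|N_k|_2\le C\nu,\qquad\max_k|Y_k-\bar X_k|_2\le Ch\nu,\qquad|N_n|_2\le Ch\nu.\tag{6}$$

We use Hoeffding's variance computation [8]. Suppose that vectors $u_{ji}$ satisfy $\sum_iu_{ji}=0$ for each $j$. For $j\ne l$,
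$$\mathbb E\langle u_{j\pi_j},u_{l\pi_l}\rangle=-\frac1{n(n-1)}\sum_i\langle u_{ji},u_{li}\rangle.$$
Therefore
$$\mathbb E\Big\|\sum_ju_{j\pi_j}\Big\|^2=\frac{\sum_{j,i}\|u_{ji}\|^2}{n-1}-\frac{\sum_i\|\sum_ju_{ji}\|^2}{n(n-1)}\le\frac{\sum_{j,i}\|u_{ji}\|^2}{n-1}.\tag{7}$$

Let $\bar N_k=\theta\sum_{j\le k}e_{\pi_j}(\bar x_j)$. Each $e_i$ is $2$-Lipschitz, so (4) gives $V(\bar x_j)\le Cv^2$. By (7), $|\bar N_k|_2\le C\nu$.

At the end of the epoch there is cancellation. Since $\sum_je_{\pi_j}(x_1)=0$, we may apply (7) with $u_{ji}=e_i(\bar x_j)-e_i(x_1)$. These vectors have norm at most $Chs$, which gives $|\bar N_n|_2\le Ch\nu$.

Let $M$ and $D$ be the two maxima in (6). By (5), $D\le ChM$. The first component of $Y_{j-1}$ is $x_j$, so $|N_k-\bar N_k|_2\le2hD$. Thus $M\le C\nu+Ch^2M$. For small $h$, all three bounds in (6) follow.

**Step 2: size of the bias.** We show that
$$\|\mathbb EN_k\|\le Ch^2\theta v.\tag{8}$$

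The argument adapts the exchange coupling of Nagaraj et al. [13]. Fix $k$, and let $J$ be uniform on $\{1,\dots,n\}$ and independent of $\pi$. Form $\pi'$ by exchanging positions $k$ and $J$, and let $(x'_j,p'_j)$ be the run under $\pi'$.

The permutation $\pi'$ is uniform and $\pi'_k=\pi_J$. Given $\pi$, the index $\pi_J$ is uniform, so $\mathbb Ee_{\pi_J}(x_k)=0$. Hence
$$\|\mathbb Ee_{\pi_k}(x_k)\|=\big\|\mathbb E[e_{\pi_J}(x'_k)-e_{\pi_J}(x_k)]\big\|\le2\,\mathbb E\|x'_k-x_k\|.$$

If $J\ge k$, then $x'_k=x_k$. If $J<k$, the first $k-1$ indices of the two runs differ only at step $J$. That step separates the states by at most $C\theta d_J$, where $d_J=\|e_{\pi_J}(x_J)-e_{\pi_k}(x_J)\|$. Thus $\|p'_j-p_j\|\le C\theta d_J$ for all $j<k$. The positions gain a further factor $h$:
$$\|x'_k-x_k\|\le\theta\sum_{j<k}\|p'_j-p_j\|\le Ch\theta d_J.$$

For fixed $j$ and $l$, (4) and (6) give
$$\mathbb E\|e_{\pi_l}(x_j)\|\le V(x_1)^{1/2}+2\,\mathbb E\|x_j-x_1\|\le Cv.$$
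Since $J$ is independent of $\pi$, it follows that $\mathbb Ed_J\le Cv$. So $\|\mathbb Ee_{\pi_k}(x_k)\|\le Ch\theta v$, and summation gives (8).

**Step 3: descent.** By Lemma 2 and (5),
$$W(Y_k)\le W(Y_{k-1})-\tfrac14\gamma\theta S(Y_{k-1})^2+\langle\nabla W(\Phi(Y_{k-1})),R_k\rangle+C\|R_k\|^2.$$
The gradient in this inequality equals $\nabla W(\bar X_k)$ plus a remainder of $L^2$ norm at most $Ch\nu$. The vector $\nabla W(\bar X_k)$ is deterministic and has norm at most $Cs$. By (6) and (8), the last two terms have expectation at most
$$C\theta\,(sh^2\theta v+h^2\nu^2).$$

The same argument applies to the final increment $X_n=Y_n+(0,N_n)$. Using the third bound in (6), it gives
$$\mathbb EW(X_n)-\mathbb EW(Y_n)\le C(sh^2\theta v+h^2\nu^2).$$

Next, (4) and (6) give $|S(Y_k)-s|_2\le Ch(s+\nu)$. This implies the claimed bound on $\operatorname{err}(x_{k+1})\le S(Y_k)^2$. It also implies $\mathbb ES(Y_k)^2\ge s^2/2-Ch^2\nu^2$.

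Sum over the epoch and use $h^2\nu^2=h^3\theta v^2$:
$$\mathbb EW(X_n)\le W(X_0)-\tfrac18\gamma hs^2+Csh^2\theta v+Ch^3\theta v^2.$$
By Young's inequality and $\theta\le\gamma$, the third term is at most $\gamma hs^2/32+Ch^3\theta v^2$. Finally, $v^2\le2V(x_1)+2s^2$, and $Ch^3\theta s^2\le\gamma hs^2/32$ for small $h$. Since $h^3\theta=h^4/n$, the proof is complete. ∎

### B.2 Proof of Proposition 2

The correctors satisfy
$$a_n=a_0,\qquad\sum_{k=1}^na_k=0,\qquad\|a_k\|\le2h\sigma,$$
and each is $4h$-Lipschitz.

Apply Lemma 1 with $N_k=a_k(x_1)$. Then $Y_0=Z(X_0)$ and
$$\|r_k\|=\theta\|e_{\pi_k}(x_k)-e_{\pi_k}(x_1)\|\le2\theta\|Y_{k-1}-Y_0\|.$$
Consequently,
$$\|Y_k-Y_0\|\le(1+C\theta)\|Y_{k-1}-Y_0\|+C\theta(s+h\sigma).$$
So $\|Y_k-Y_0\|\le D:=Ch(s+h\sigma)$ for all $k\le n$. Since $S$ is Lipschitz, this proves the bound on $\operatorname{err}$.

Let $\bar Y_k=\Phi^k(Y_0)$. Sum the identity of Lemma 1 over the epoch. The terms in $N_k$ cancel exactly, leaving
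$$Y_n-\bar Y_n=\sum_{k=1}^n\Big[(\Phi-I)(Y_{k-1})-(\Phi-I)(\bar Y_{k-1})+\beta(-\theta r_k,r_k)\Big].$$
By (4), the right side has norm at most $ChD$. Also,
$$\|Z(X_n)-Y_n\|=\|a_0(x_{n+1})-a_0(x_1)\|\le4hD.$$
Therefore $\|Z(X_n)-\bar Y_n\|\le Ch^2(s+h\sigma)$.

Lemma 2 and (4) give $W(\bar Y_n)\le W(Y_0)-\gamma hs^2/8$ and $\|\nabla W(\bar Y_n)\|\le Cs$. Hence
$$W(Z(X_n))\le W(Y_0)-\tfrac18\gamma hs^2+Ch^2s^2+Ch^3s\sigma+Ch^6\sigma^2.$$
The claim follows from $h\le c\gamma$ and Young's inequality. ∎

### B.3 Proof of Theorem 1

After normalization, we are in case (N) with $h=nL\alpha$ and $W(X_0)\le2\Delta$.

For (a), sum Proposition 1 over the $K$ epochs and use $W\ge0$. The average of $\mathbb ES^2$ over the starts of the epochs is at most $C(\Delta/(hK)+h^3\sigma^2/n)$. The second claim of the proposition transfers this bound to $\mathcal G$.

For (b), $\sqrt W$ is $C$-Lipschitz, so $W(Z(X_0))\le C(\Delta+h^2\sigma^2)$. The map $Z$ is the same in every epoch, and summing Proposition 2 gives
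$$\mathcal G\le C\Big(\frac\Delta{hK}+\frac{h\sigma^2}K+h^4\sigma^2\Big).$$
Now use $h/K\le h^4+K^{-4/3}$.

To undo the normalization, replace $(\mathcal G,\Delta,\sigma)$ by $(\mathcal G/L^2,\Delta/L,\sigma/L)$. ∎

### B.4 Proof of Theorem 2

After normalization, we are in case (S) with
$$\gamma=\kappa^{-1/2},\qquad\theta/\gamma=L\alpha,\qquad h=n\alpha\sqrt{\mu L},\qquad\gamma h=n\mu\alpha.$$
The stepsize conditions are thus those of Propositions 1 and 2. We have $S^2=W$, and in normalized units $W(X_0)\le3\Delta$.

Iterating Proposition 1 over $j$ epochs gives
$$\mathbb EW(X_{jn})\le e^{-j\gamma h/16}\,W(X_0)+\frac{Ch^3\sigma^2}{n\gamma}.\tag{9}$$
Iterating Proposition 2 gives
$$W(Z(X_{jn}))\le Ce^{-j\gamma h/16}(\Delta+h^2\sigma^2)+\frac{Ch^4\sigma^2}{\gamma^2}.$$
The second claim of each proposition extends the bound to all iterates, since $\gamma h\le1$. Undoing the normalization gives the theorem. ∎

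## C Main Theory for Multistage SGDM

We prove Theorem 3. Every stage of (3) satisfies the conditions of Theorem 2(a). All stages have the same $\gamma$, so they share the variable $p$ and the function $W$.

Let $w_l$ be the expected value of $W$, in the original units, at the end of stage $l$. Let $w_0$ be its value after the burn-in. In stage $l$, we have $\gamma h/16=4/K_l$, and the last term of (9) becomes $F_l=C\kappa\sigma^2/(\mu nK_l^3)$. Hence
$$w_0\le3\Delta e^{-4B/K_1}+F_1,\qquad w_l\le\tfrac1{16}w_{l-1}+F_l.$$

Since $F_{l-1}=8F_l$, induction gives $w_l\le16^{-l}w_0+2F_l$. By (9), at the start of any epoch in stage $l$,
$$\mathbb EW\le w_{l-1}+F_l\le3\Delta e^{-4B/K_1}(K_1/K_l)^4+18F_l.$$

If epoch $K$ lies in stage $l$, then $K/2\le K-B<2K_l$. The second claim of Proposition 1 completes the proof. ∎

## D Lower Bounds for SGD

### D.1 Proof of Lemma 3

For real numbers $a_i$ with mean $\bar a$,
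$$\Big\|\sum_ia_i\xi_i\Big\|^2=\frac n{n-1}\sum_i(a_i-\bar a)^2.\tag{10}$$
If at most $\ell\le n/2$ of the $a_i$ are nonzero, the right side is at least
$$\Big(\frac1\ell-\frac1n\Big)\Big(\sum_ia_i\Big)^2\ge\frac1{2\ell}\Big(\sum_ia_i\Big)^2.$$
Thus $\sigma\|\sum_k\alpha_k\xi_{i_k}\|\ge2G\sum_k\alpha_k$ for any set of at most $\ell$ steps.

Divide the steps into $\lceil N/\ell\rceil$ consecutive blocks of length at most $\ell$. Suppose a block has first and last quiet steps $j\le l$. Then
$$2r\ge\|w_l-w_j\|\ge\sum_{j\le k<l}\alpha_k\big(2G-\|y_k\|\big).$$
So the quiet steps of this block other than $l$ have total stepsize at most $2r/G+\sum\alpha_k\|y_k\|/G$, where the sum is over the loud steps of the block.

It remains to bound $\alpha_l$. If $l$ is the last quiet step of all, use $\alpha_l\le\bar\alpha$. Otherwise, let $l'$ be the next quiet step. Then
$$2r\ge\|w_{l'}-w_l\|\ge\alpha_l(\sigma-G)-\sum_{l<k<l'}\alpha_k\big(\sigma+\|y_k\|\big).$$
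Since $G\le\sigma/2$, this gives
$$\alpha_l\le\frac{2r}G+2\sum_{l<k<l'}\alpha_k\Big(1+\frac{\|y_k\|}G\Big).$$
The ranges $l<k<l'$ are disjoint and contain only loud steps. Summing over the blocks proves the lemma. ∎

### D.2 Proof of Theorem 4

**The instance.** The objective is a long slope crossed by barriers, which vanish near $w=0$. Fix three functions:

- the Huber function $H(t)=t^2/2$ on $[0,1]$, with $H(t)=t-1/2$ for $t\ge1$;
- a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$;
- a smooth $50$-periodic $\psi\ge0$ with $|\psi'|\le7$ and $\psi'=7$ on $[0,20]$.

For $U\ge100$ and $(u,w)\in\mathbb R\times\mathbb R^n$, define
$$F(u,w)=H\big((U+1-u)_+\big)+H(\|w\|)+\psi(u)\chi(\|w\|).$$
Then $\inf F=0$ and $F(0,0)=U+1/2$. There are absolute constants $L_0\ge2$ and $C_0\ge1$ such that $\nabla F$ is $L_0$-Lipschitz and $\|\nabla_wF\|\le C_0$.

On the half-space $u\le U$, we have $\|\nabla F\|\ge1$. Indeed, $\partial_uF=-1$ there when $\|w\|\le1$. When $\|w\|>1$, the radial derivative in $w$ is at least $1$.

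Take the components $F+\tilde\sigma\langle\xi_i,w\rangle$, where $\tilde\sigma=\sigma/\varepsilon$. Consider any SGD trajectory from the origin with stepsizes in $[0,1]$.

**Crossing one barrier.** Let
$$\ell=\Big\lfloor\min\Big\{\frac n2,\frac{\tilde\sigma^2}{8C_0^2}\Big\}\Big\rfloor\ge1,\qquad G=\frac{\tilde\sigma}{\sqrt{8\ell}}\ge C_0,\qquad r=2.$$
Fix a zone $[50j,50j+20]$ with $j\ge1$. A quiet step that starts with $u$ in the zone increases $u$ by at most $\alpha_k$. A loud step that starts there decreases $u$ by at least $6\alpha_k$.

Apply Lemma 3 with noise level $\tilde\sigma$ and $y_k=\nabla_wF(u_k,w_k)$. It shows that $N$ consecutive steps starting in the zone increase $u$ by at most
$$1+\frac8G\Big\lceil\frac N\ell\Big\rceil\le9+\frac{8N}{G\ell}.$$

Let $t$ be the first time with $u_t>50j+20$, and let $a-1$ be the last earlier time with $u_{a-1}<50j$. Every step changes $u$ by at most $8$, so $u_t-u_a>12$. All the steps $a,\dots,t-1$ start in the zone. Therefore
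$$t-a\ge\tfrac38G\ell\ge c\min\{\tilde\sigma^2,\sqrt n\,\tilde\sigma\}.$$

To leave the half-space $u\le U$, the trajectory must cross at least $cU$ disjoint zones. This takes at least $cU\min\{\tilde\sigma^2,\sqrt n\,\tilde\sigma\}$ steps. Until then, the convex hull of the iterates stays in the half-space.

**Rescaling.** Set $x_1=0$ and
$$f(x)=\frac{\varepsilon^2L_0}LF\Big(\frac{Lx}{\varepsilon L_0}\Big),\qquad f_i=f+\sigma\langle\xi_i,w\rangle,\qquad U=\frac{L\Delta}{L_0\varepsilon^2}-\frac12.$$
Assumption 1 holds, and $U\ge100$ by the hypothesis on $\varepsilon$. The points $Lx_k/(\varepsilon L_0)$ follow the dynamics above, with stepsizes $L\alpha_k/L_0\le1$. Since $\nabla f=\varepsilon\nabla F$, the theorem follows. ∎

### D.3 Proof of Theorem 5

**The instance.** Let $\Lambda=L/2$ and $\vartheta=\sqrt{\mu/\Lambda}$. Let $\mathcal C$ be the convex cone $\{(u,w):\|w\|\le\vartheta u\}$. Define
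$$f(x)=\frac\mu2\|x\|^2+\frac{\Lambda+\mu}2\operatorname{dist}(x,\mathcal C)^2,\qquad f_i=f+\sigma\langle\xi_i,w\rangle,\qquad x_1=\big(\sqrt{2\Delta/\mu},\,0\big).$$
Each $f_i$ is $\mu$-strongly convex and has smoothness constant $2\mu+\Lambda\le L$. Also $f^*=0$ and $f(x_1)=\Delta$.

For $u>0$,
$$f=\frac\mu2\|x\|^2+\frac\Lambda2\big(\|w\|-\vartheta u\big)_+^2.$$
In that region $\|\nabla_wf\|\le L\|w\|$, and
$$u_{k+1}=(1-\mu\alpha_k)u_k+\alpha_k\Lambda\vartheta\big(\|w_k\|-\vartheta u_k\big)_+\ge(1-2\mu\alpha_k)u_k+\alpha_k\sqrt{\Lambda\mu}\,\|w_k\|.$$
In particular, $u_k$ stays positive. Since $1-y\ge4^{-y}$ on $[0,1/2]$, we obtain
$$u_t\ge\frac1{16}\Big(u_a+\sqrt{\Lambda\mu}\sum_{a\le k<t}\alpha_k\|w_k\|\Big)\quad\text{whenever}\quad\sum_{a\le k<t}\alpha_k\le\frac1\mu.\tag{11}$$

**A lower bound on every $u_t$.** Fix $t\le T+1$. If $\sum_{k<t}\alpha_k\le1/\mu$, then (11) gives $u_t\ge u_1/16$.

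Otherwise, choose $a$ so that $\sum_{a\le k<t}\alpha_k\in[3/(4\mu),1/\mu]$. Apply Lemma 3 to these steps, with $y_k=\nabla_wf(x_k)$ and
$$\ell=\big\lfloor\min\{n/2,\,T/\kappa\}\big\rfloor\ge1,\qquad r=\frac{G\ell}{32\mu T}.$$
Since $Lr\le G$, we have $\|y_k\|\le G\|w_k\|/r$, so the lemma applies. Its first and last terms are each at most $1/(4\mu)$. At loud steps, $\|w_k\|/r\ge1$. Adding the loud stepsizes to both sides gives
$$\frac3{4\mu}\le\frac1{2\mu}+\frac7r\sum_{a\le k<t}\alpha_k\|w_k\|.$$
By (11), $u_t\ge c\sqrt\kappa\,r$.

Thus $u\ge c\min\{u_1,\sqrt\kappa\,r\}$ on the convex hull of the iterates. There,
$$f\ge\frac\mu2u^2\ge c\min\{\Delta,Lr^2\}\ge c\min\Big\{\Delta,\frac{\kappa\sigma^2\ell}{\mu T^2}\Big\}.$$
Substituting the value of $\ell$ proves the theorem. ∎

## E Lower Bounds for SGDM

Write $\delta=1-\beta$ and $\eta=\alpha\delta$.

### E.1 Three estimates for quadratics

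**Slow progress.** Let every $f_i$ equal $\lambda x^2/2$, with $\lambda x_1^2=2\Delta$. While the iterates stay in $[0,x_1]$, we have $0\le m_k\le\lambda x_1\min\{1,\delta k\}$. By induction,
$$x_k\ge x_1/2\ \text{ for all }k\le T+1,\quad\text{provided}\quad\lambda Q\le\tfrac12,\quad Q:=\alpha T\min\{1,\delta T\}.\tag{12}$$

**Slow damping.** The iterates of this instance solve
$$y_{j+1}=(1+\beta-\lambda\eta)y_j-\beta y_{j-1}.\tag{13}$$
If $\lambda\eta\le1$, every solution $(y_j)_{j\ge0}$ of (13) satisfies
$$\sum_{j=0}^Ny_j^2\ge c\,y_0^2\min\{N+1,1/\delta\}.\tag{14}$$

To see this, note that the characteristic roots $z_1,z_2$ lie in the closed unit disc and have product $\beta$. The Cayley–Hamilton theorem gives $\beta^qy_0=(z_1^q+z_2^q)y_q-y_{2q}$. For $1\le q\le\min\{N/2,1/(2\delta)\}$, we have $\beta^q\ge1/2$, so $y_0^2\le20(y_q^2+y_{2q}^2)$. Summing over $q$ and adding the term $j=0$ proves (14).

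**Reshuffling noise.** Let $f_i=\frac\lambda2\|x\|^2+\sigma\langle\xi_i,x\rangle$ and $x_1=0$. Put
$$\ell=\lfloor n/2\rfloor,\qquad\Gamma_j=\alpha(1-\beta^j),\qquad A=\sum_{j=1}^\ell\Gamma_j,\qquad D=n+\min\{T,1/\delta\}.$$
Note that $\Gamma_\ell\ge c\alpha\min\{1,n\delta\}$. We claim that under RR, for every epoch $t\ge K/2$,
$$\frac1n\sum_{k=(t-1)n+1}^{tn}\mathbb E\|x_{k+1}\|^2\ge\begin{cases}c\sigma^2\Gamma_\ell^2D&\text{if }\lambda A\le1/2,\\ c\sigma^2/(\lambda^2n)&\text{if }\lambda A>1/2.\end{cases}\tag{15}$$

By linearity, $x_{k+1}=-\sigma\sum_{j\ge1}G_{k+1-j}\xi_{i_j}$, where $G_j=0$ for $j\le0$ and
$$G_j=\Gamma_j-\lambda\sum_{i=1}^{j-1}\Gamma_{j-i}G_i\qquad(j\ge1).$$
By induction, $\Gamma_j/2\le G_j\le\Gamma_j$ as long as $\lambda\sum_{1\le i<j}\Gamma_i\le1/2$.

Let $y_j=G_j-G_{j-\ell}$. The contributions of different epochs to $x_{k+1}$ are independent and have mean zero. Apply (10) to each epoch, pairing positions $i$ and $i+\ell$ for $1\le i\le\ell$. This gives
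$$\mathbb E\|x_{k+1}\|^2\ge\frac{\sigma^2}2\sum_{t'=0}^{t-1}\sum_{i=1}^\ell y_{k+1-t'n-i}^2.$$
For each $i$, as $k$ and $t'$ vary, the subscript takes every value in $\{1,\dots,tn+1-\ell\}$. So the left side of (15) is at least $c\sigma^2\sum_{j=1}^{tn+1-\ell}y_j^2$.

If $\lambda A>1/2$, let $J\le\ell$ be the first index with $\lambda\sum_{j=1}^J\Gamma_j>1/2$. Then $\sum_{j=1}^Jy_j\ge1/(4\lambda)$, and the Cauchy–Schwarz inequality gives (15).

If $\lambda A\le1/2$, then $y_j\ge\Gamma_j/2\ge j\Gamma_\ell/(2\ell)$ for $1\le j\le\ell$. These terms contribute at least $cn\Gamma_\ell^2$. Moreover, $\lambda\eta\le1/2$ and $(y_j)_{j\ge\ell}$ solves (13). Since $tn-2\ell\ge T/4$, (14) shows that the terms with $j\ge\ell$ contribute at least $c\Gamma_\ell^2\min\{T,1/\delta\}$. This proves (15).

### E.2 Proof of Theorem 6

For (a) and (b), let $\varepsilon^2$ be the largest value of $\mathcal G$ over the instances used in that part. We may assume $\varepsilon^2\le cL\Delta$.

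Applying (12) with $\lambda=\min\{L,1/(2\alpha T)\}$ gives $\varepsilon^2\ge\lambda\Delta/2$. If $L\eta\le1$, applying (14) with $\lambda=L$ gives $\varepsilon^2\ge cL\Delta\min\{1,1/(\delta T)\}$. Hence, for some $M=cL\Delta/\varepsilon^2\ge1$,
$$L\alpha\ge M/T,\qquad\text{and}\qquad\delta\ge M/T\ \text{ if }L\eta\le1.\tag{16}$$

**(a)** Use (15) with $\lambda=L$. If $LA>1/2$, then $\varepsilon^2\ge c\sigma^2/n$. Otherwise $L\eta\le1/2$, so (16) gives $1/\delta\le T$, and
$$\varepsilon^2\ge c\sigma^2(L\alpha)^2n\min\{1,n\delta\}\ge c\,\frac{\sigma^2}n\min\{1,(M/K)^3\}.$$
Solving for $\varepsilon^2$ proves (a). If $n\delta\ge1$, the exponent $3$ can be replaced by $2$, which proves Remark 2.

**(b)** Identify $\mathbb R^2$ with $\mathbb C$, and let $\zeta=\exp(2\pi\sqrt{-1}/n)$. Take $f_i=\frac L2|x|^2+\sigma\langle\zeta^i,x\rangle$ and $x_1=0$, with the order $1,\dots,n$. Then
$$x_{k+1}-(1+\beta-L\eta)x_k+\beta x_{k-1}=-\eta\sigma\zeta^k.$$

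For an epoch starting at step $k_0$, let $\varphi_k=\zeta^{-k}\sin^2(\pi(k-k_0)/n)$ when $k_0\le k\le k_0+n$, and $\varphi_k=0$ otherwise. Multiply the recursion by $\varphi_k$ and sum by parts:
$$\sum_kx_k\big[(\varphi_{k-1}-2\varphi_k+\varphi_{k+1})-\delta(\varphi_{k+1}-\varphi_k)+L\eta\varphi_k\big]=-\eta\sigma n/2.$$
The bracket vanishes outside the epoch and has modulus at most $C(n^{-2}+\delta/n+L\eta)$. So the average of $L|x_k|$ over the epoch is at least $c\sigma\min\{L\eta n^2,\,L\alpha n,\,1\}$.

This minimum equals $1$ if $L\eta>1$. Otherwise, by (16), it is at least $\min\{1,(M/K)^2\}$. Thus $\varepsilon^2\ge c\sigma^2\min\{1,(M/K)^4\}$, which proves (b).

**(c)** By (12) with $\lambda=\mu$, the error is at least $\Delta/4$ unless $Q>1/(2\mu)$. Assume the latter. Considering $n\delta\ge1$ and $n\delta<1$ separately gives
$$\Gamma_\ell\ge cnQ/T^2,\qquad\Gamma_\ell D\ge cnQ/T.$$

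Apply (15) to the last epoch, with $\lambda$ equal to the point of $[\mu,L]$ nearest to $1/(2A)$. There are three cases for the average error over that epoch.

- If $1/(2A)<\mu$, it is at least $c\sigma^2/(\mu n)$.
- If $\mu\le1/(2A)\le L$, then $\lambda\ge1/(n\Gamma_\ell)$. The error is at least $c\sigma^2\Gamma_\ell D/n\ge c\sigma^2/(\mu T)$.
- If $1/(2A)>L$, it is at least $cL\sigma^2\Gamma_\ell^2D\ge cL\sigma^2n^2Q^2/T^3\ge c\kappa\sigma^2/(\mu nK^3)$.

Each case implies the stated bound. ∎
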